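\documentclass{amsart}
\usepackage{amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\M{\mathcal M}
\def\T{\mathcal T}
\def\pr{\operatorname{pr}}
\def\Def{\operatorname{Def}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prp}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title{Sheetwise perturbation and cyclic symmetry\\ in Lagrangian Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fukaya's theorems on the existence, uniqueness and adic convergence of the unital cyclic filtered $A_\infty$ algebra of a relatively spin Lagrangian submanifold. We perturb the almost complex structure independently on each small sheet of a disc and then average. The form of this perturbation makes it compatible with disc bubbling, forgetful maps and cyclic permutations. No Kuranishi structure, global chart or energy truncation is used.
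\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a new proof of the two main theorems of Fukaya \cite{F}. Throughout, $(M,\omega)$ is a symplectic manifold, compact or convex at infinity, and $L$ is a compact relatively spin Lagrangian submanifold of dimension $n$. Components of $L$ can be treated separately, so we take $L$ connected.

\begin{thm}\label{main1}
Pseudo-holomorphic discs with boundary on $L$ define a unital cyclic filtered $A_\infty$ structure on $H(L;\Lambda_{0,nov})$. Up to isomorphism, it is independent of the almost complex structure and of all other choices.
\end{thm}

The terms have the following meaning. The ring $\Lambda_{0,nov}$ consists of the sums $\sum a_iT^{\lambda_i}e^{n_i}$ with $a_i\in\R$, $n_i\in\Z$ and $0\le\lambda_i\to\infty$. It is graded by $\deg e=2$, and $v$ is its $T$-adic valuation. Put $|x|'=|x|-1$ and $\langle x,y\rangle=(-1)^{|y|}\int_Lx\wedge y$. A filtered $A_\infty$ structure consists of operations
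$$
\m_k=\sum_\beta T^{\omega(\beta)}e^{\mu(\beta)/2}\,\m_{k,\beta}\qquad(k\ge0)
$$
of degree one for the shifted grading which satisfy the $A_\infty$ relations. Finitely many $\beta$ occur below each energy $\omega(\beta)$, and $\m_{0,0}=0$. The structure is \emph{unital} if $\m_2(1,x)=(-1)^{|x|}\m_2(x,1)=x$ and every other $\m_k$ vanishes when an input is $1$. It is \emph{cyclic} if
\begin{equation}\label{cyc}
\langle\m_k(x_1,\dots,x_k),x_0\rangle=(-1)^{|x_0|'(|x_1|'+\dots+|x_k|')}\langle\m_k(x_0,\dots,x_{k-1}),x_k\rangle .
\end{equation}
An \emph{isomorphism} is an invertible filtered $A_\infty$ homomorphism $f$ with two further properties. First, $f_1(1)=1$ and every other $f_k$ vanishes when an input is $1$. Second, $\sum_j\langle f_j(x_1,\dots,x_j),f_{k-j}(x_{j+1},\dots,x_k)\rangle$ equals $\langle x_1,x_2\rangle$ for $k=2$ and vanishes otherwise.

Our signs are those of \cite{ST}. The substitution $x\mapsto(-1)^{|x|(|x|-1)/2}x$ turns them into those of \cite{F}, up to an overall sign of the pairing.

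For the second theorem, let $\mathbf e_1,\dots,\mathbf e_{b_1}$ be a basis of $H^1(L;\Z)$ and complete it to a homogeneous basis of $H^{odd}(L;\R)$. For $\mathbf x=\sum x_i\mathbf e_i$ of total degree one, put $y_i=\exp x_i$ $(i\le b_1)$ and
\begin{equation}\label{deform}
\m_k^{\mathbf x}(a_1,\dots,a_k)=\sum_{m_0,\dots,m_k\ge0}\m_{k+m_0+\dots+m_k}(\mathbf x^{\otimes m_0},a_1,\mathbf x^{\otimes m_1},\dots,a_k,\mathbf x^{\otimes m_k}).
\end{equation}

\begin{thm}\label{main2}
\begin{enumerate}
\item If $x_i\in\Lambda_{0,nov}$, then \eqref{deform}, summed in order of $m_0+\dots+m_k$, converges in each coefficient of $T^\lambda e^j$.
\item The sum depends only on $y_1,\dots,y_{b_1}$ and the $x_i$ with $i>b_1$.
\item For some $\delta>0$ it extends to the domain $|v(y_i)|<\delta$, $v(x_i)>-\delta$ $(i>b_1)$.
\item Over the zero set of $\m_0^{\mathbf x}$ in this domain, the $\m^{\mathbf x}_k$ form a family of strict unital cyclic filtered $A_\infty$ algebras.
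\end{enumerate}
\end{thm}

Without cyclic symmetry, Theorem \ref{main1} is Theorem A of \cite{FOOO}. The added difficulty is to find perturbations which respect disc bubbling, forgetful maps and cyclic permutations at once. In \cite{F}, Kuranishi structures and families of multisections with these properties are extended inductively from the boundary. This works only up to a fixed energy, so a homotopy limit follows, and uniqueness needs pseudo-isotopies of pseudo-isotopies. The Kuranishi approach is carried over to categories in \cite{AFOOO}. Solomon and Tukachinsky \cite{ST} treat the case where no perturbation is needed.

The closest general result is that of Hirschi and Hugtenburg \cite[Proposition 1.1]{HH2}, who also avoid energy truncation. They use global Kuranishi charts and smoothing theory, and reconcile the charts along the boundary by cubical cobordisms and compatible Thom forms \cite{HH1}.

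In our construction there are no boundary data to extend or reconcile. Where a disc crosses a small ball of $M$ in a nearly flat piece, we call that piece a \emph{sheet}. Each sheet receives its own random perturbation of $J$, supported in the ball. Its amplitude is given by a formula which involves only the disc component carrying the sheet and the spheres attached to that component. Different sheets are perturbed independently. This gives transversality for multiple covers, and it makes the measure on a broken disc the product of the measures on its pieces. Marked points do not enter at all. What remains is to choose enough balls.

\begin{rem}
Several ingredients are borrowed. Averaging over a family of perturbations, the sufficiency of one submersive evaluation map, and the integration of a pseudo-isotopy are used in \cite{F}. Virtual integration with cut-off functions goes back to \cite{R,CLW}. Perturbations depending on a single disc component appear in \cite{F,FOOO2}, and perturbations supported in balls of the target appear in \cite{ES}. The graph construction is Gromov's \cite{G}. Our treatment of cyclicity follows \cite{Ko,Ka}. The estimate in Section \ref{adic} is an elementary homological form of the reverse isoperimetric inequality \cite{GS}.
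\end{rem}

\begin{rem}
No result of \cite{F} is used. When the unperturbed discs are regular in the sense of Definition \ref{regular}, we may take no perturbation, and we recover the algebra of \cite{ST}. In general we prove independence of the choices within our construction. We do not prove a comparison with the algebras defined by Kuranishi structures or global charts.
\end{rem}

Section \ref{review} states the standard facts we need about regular discs. Sections \ref{sheets}--\ref{trans} construct the perturbation, and Section \ref{derham} integrates over the perturbed moduli spaces. Theorems \ref{main1} and \ref{main2} are proved in Sections \ref{canonical} and \ref{adic}.

If $M$ is convex at infinity, we use only almost complex structures, and paths of them, for which the maximum principle confines all discs to a fixed compact domain. Our perturbations are supported in its interior, so the confinement persists. We therefore write as if $M$ were compact.

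\section{Moduli spaces of regular discs: review}\label{review}

A \emph{disc} is a map from a nodal bordered Riemann surface $\Sigma$ of genus zero with one boundary component, carrying boundary marked points $s_0,\dots,s_k$ $(k\ge0)$ in cyclic order. An \emph{extended component} is a disc component of $\Sigma$ together with the trees of spheres attached to it.

\begin{thm}\label{analysis}
Let $L_X$ be a compact Lagrangian submanifold of a compact symplectic manifold $X$, and let $J_\eta$, $\eta\in\R^d$, be a smooth family of tame almost complex structures. Consider pairs $(U,\eta)$, where $U$ is a stable $J_\eta$-holomorphic disc with boundary on $L_X$.
\begin{enumerate}
\item A sequence of pairs with fixed $k$, bounded area and bounded $\eta$ has a Gromov convergent subsequence. Limits are unique.
\item Suppose that the linearized equation at $(U,\eta)$, with the domain fixed and $\eta$ free, is surjective. Stabilize the domain by interior marked points, and let $\Def$ be its deformation space. As gluing parameters use $1/\ell$ at boundary nodes and $e^{i\vartheta}/\ell$ at interior nodes, where $\ell$ is the length and $\vartheta$ the twist of the neck.

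Then the nearby solutions on domains in $\Def$ form a smooth manifold with corners $\T^+$. The map $\T^+\to\Def$ is a submersion. Its vertical tangent spaces are the kernels of the linearizations, which remain surjective. The domain, $\eta$, and the restriction of the map to a large compact set away from the nodes together give a smooth embedding of $\T^+$.

Constraining the added points to transversals of codimension two gives a submanifold $\T$, on which the gluing parameters are still submersive. Its quotient by the automorphism group is a neighborhood of $(U,\eta)$ in the moduli space. Transition maps between such charts are smooth.
\end{enumerate}
\end{thm}

For (1) see \cite{Fr}. Part (2) is the gluing theorem of \cite{FOOOexp,FOOO1} in the case of zero obstruction space. The parameter $\eta$ is absorbed into the target by using $(X\times\C^d,L_X\times\R^d)$ with the structure $J_{\operatorname{Re}\eta}\oplus i$. Noncompactness of this factor is harmless, since (2) is local.

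\begin{rem}\label{aux}
Suppose that we enlarge the target and add to $U$ a component solving a further surjective Cauchy--Riemann problem, normalized by conditions which kill exactly its kernel. Forgetting this component is smooth, commutes with the maps to $\Def$, and is bijective on vertical tangent spaces. It is therefore a local diffeomorphism. So the new component, away from the nodes, depends smoothly on $(U,\eta)$.
\end{rem}

We next recall the algebra. Let $P$ be a point or the interval $[0,1]$ with coordinate $t$. Put $\mathcal R=\Omega(P)$ and $A=\Omega(P\times L)[1]$. Let $BA$ be the tensor coalgebra of $A$ over $\mathcal R$, with formal coefficients recording $\beta$, and let $\pr:BA\to A$ be the projection. A hat denotes the extension of a map $BA\to A$ to a coderivation or to a coalgebra map. Let $q:BA\to\mathcal R$ be the $\mathcal R$-bilinear extension of $\langle\,,\rangle$ on words of length two, and zero on other words.

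A \emph{cyclic unital structure over $\mathcal R$} is a family $\m=\{\m_{k,\beta}\}$ with $\m_{0,0}=0$ and unit $1$ such that
\begin{equation}\label{structure}
\hat\m^2=0,\qquad q\hat\m=dq .
\end{equation}
The operations are $\mathcal R$-multilinear, except that $\m_{1,0}$ obeys the Leibniz rule. When $P$ is a point, the second equation is \eqref{cyc}, because $\langle x,y\rangle=-(-1)^{|x|'|y|'}\langle y,x\rangle$. The pairing condition on an isomorphism reads $q\hat f=q$.

Given moduli spaces $\M_{k+1}(\beta)$ with evaluation maps $ev_j$ to $P\times L$, put $\m_{0,0}=0$, $\m_{1,0}=d$, and otherwise
\begin{equation}\label{operations}
\m_{k,\beta}(a_1,\dots,a_k)=(-1)^{1+\sum_jj(|a_j|+1)}(ev_0)_*(ev_1^*a_1\wedge\dots\wedge ev_k^*a_k).
\end{equation}
For regular moduli spaces with $ev_0$ submersive, \cite[Theorems 1 and 3, Section 4]{ST} shows that \eqref{structure} holds, that $\m_{2,0}(a,b)=(-1)^{|a|}a\wedge b$, and that $\m_{k,0}=0$ for $k\ge3$. We need this only as a computation of signs. The derivation of \eqref{structure} there uses the following three facts and nothing else.
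\begin{enumerate}
\item[(a)] Push-forward satisfies Stokes' formula, the projection formula, and the composition formula for fiber products.
\item[(b)] Apart from the faces over $\partial P$, the boundary of $\M_{k+1}(\beta)$ is the union of the fiber products
$$\M_{k_1+1}(\beta_1)\,{}_{ev_j}\!\times_{ev_0}\M_{k_2+1}(\beta_2),\qquad k_1+k_2=k+1,\quad\beta_1+\beta_2=\beta,$$
with the orientation signs given by the relative spin structure \cite[Chapter 8]{FOOO}.
\item[(c)] Cyclic relabeling of the marked points is an automorphism of sign $(-1)^k$.
\end{enumerate}

\section{Sheets of a disc}\label{sheets}

In this section we define sheets and their weights. The weight must vanish before a node or a neck can enter the sheet. We arrange this by bounding the area near the sheet.

Fix a tame $J$ and a Riemannian metric on $M$. For $Y\in\operatorname{End}(T_xM)$ put
$$
J[Y]=(1+\hat Y)J(1+\hat Y)^{-1},\qquad \hat Y=\epsilon Y/\sqrt{1+|Y|^2}.
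$$
We take $\epsilon>0$ so small that all the $J[Y]$ are uniformly tame. The map $Y\mapsto J[Y]$ is a submersion to the space of complex structures on $T_xM$. Let $\mathcal J$ be the set of $J[Y]$, where $Y$ is a smooth section of $\operatorname{End}TM$ with $\|Y\|_{C^4}\le1$.

A \emph{curve} is a stable disc $u:(\Sigma,\partial\Sigma)\to(M,L)$ which, near each point of each component, is holomorphic for some member of $\mathcal J$. Uniform tameness gives $|\int u^*\sigma|\le C\|\sigma\|_{C^0}\int u^*\omega$ for all two-forms $\sigma$. So, for a norm on $H_2(M,L;\R)$ and a suitable $C$, the classes of curves lie in the monoid
\begin{equation}\label{cone}
G=\{\beta\in H_2(M,L;\Z)/\text{torsion}\ :\ \|\beta\|\le C\omega(\beta)\}.
\end{equation}
It has finitely many elements below each energy, and only $0$ has energy zero.

Let $\widehat\Sigma$ be the double of $\Sigma$, with involution $p\mapsto\bar p$. Let $p$ be an interior point, not a node, at which $du\ne0$. We attach to $p$ two holomorphic maps $\widehat\Sigma\to\C P^1$ of degree one. Both send $p$ to $0$ and $\bar p$ to $\infty$, and both are unique up to rotation.
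\begin{itemize}
\item The map $\pi_p$ sends $\partial\Sigma$ onto the unit circle.
\item The map $z_p=x+iy$ is non-constant on the component of $p$, and $u^*\omega=dx\wedge dy$ at $p$.
\end{itemize}
Put $R_p=|d\pi_p/dz_p(p)|^{-1}\in(0,\infty]$. Thus $R_p=\infty$ when $p$ lies on a sphere. On $\partial\Sigma$, and on every extended component not containing $p$, we have $|\pi_p|=1$ and $|z_p|=R_p$.

Fix a smooth function $\phi:[0,\infty]\to[0,1]$, equal to $1$ on $[0,1]$ and supported in $[0,2)$. We say that $u$ is \emph{$r$-flat at $p$} if
\begin{equation}\label{flat}
R_p\ge2r,\qquad\int_\Sigma\phi(|z_p|/r)\,u^*\omega\le13r^2 .
\end{equation}
For fixed $u$ and $p$, both inequalities are strict when $r$ is small. Indeed, $r^{-2}$ times the integral tends to $\int_\C\phi(|z|)\le4\pi<13$.

\begin{lmm}\label{sheetlemma}
There are $r_0,c_1,c_2,C>0$, depending only on $\mathcal J$, with the following properties. Let a curve $u$ be $r$-flat at $p$, with $r\le r_0$.
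\begin{enumerate}
\item The set $\{|z_p|<r\}$ is a disc without nodes. On $\{|z_p|\le r/2\}$ we have $|du|\le C$ and $|\nabla du|\le C/r$ in the coordinate $z_p$.
\item Let $B$ be an open ball of radius $2c_2r$ whose center $o$ is within $c_2r$ of $u(p)$. Then $u$ embeds $\{|z_p|\le2c_1r\}$ and maps $\{c_1r\le|z_p|\le2c_1r\}$ outside $\overline B$. The set $u^{-1}(B)\cap\{|z_p|<c_1r\}$ is convex, and its area lies between $r^2/C$ and $1$.
\end{enumerate}
\end{lmm}

\begin{proof}
The mean value inequality \cite[Lemma 4.3.1]{MS} gives $\hbar>0$ such that a holomorphic map of area less than $\hbar$ on a disc of radius $\varrho$ satisfies $|du(0)|^2\le C\varrho^{-2}\int u^*\omega$. Its proof uses only the pointwise inequality $\Delta w\ge-Cw^2$ for $w=\omega(\partial_xu,\partial_yu)$. The constant is uniform on $\mathcal J$, and $w$ does not involve the almost complex structure. So the mean value inequality holds for all curves. In particular, non-constant spheres have area at least $\hbar$.

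Choose $13r_0^2<\min(\hbar,1)$. A node in $\{|z_p|<r\}$ would carry a tree of spheres on which $z_p$ is constant. By stability one of these spheres is non-constant for $u$, contradicting \eqref{flat}. The mean value inequality now bounds $|du|$ on $\{|z_p|\le3r/4\}$. Differentiating the Cauchy--Riemann equation in local coordinates gives
$$|\Delta u|\le C|du|^2,\qquad|\nabla\Delta u|\le C(|du|^3+|du||\nabla du|).$$
Interior $L^4$ estimates, applied twice at scale $r$, complete the proof of (1).

Since $w(p)=1$ and $|du|\le C$, the map $du(p)$ is bounded below. Hence, for small $c_1$, $u$ embeds $\{|z_p|\le2c_1r\}$ and satisfies $\operatorname{dist}(u,u(p))\ge|z_p|/C$ there. If $c_2\le c_1$, the Hessian of $\operatorname{dist}(o,u)^2$ on this disc is at least $C^{-2}-C'c_1$, which is positive for small $c_1$. Taking $c_2<c_1/3C$ gives the assertions about the annulus and convexity. The convex set contains $\{|z_p|<c_2r/C\}$, so its area is bounded below. The upper bound is \eqref{flat}.
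\end{proof}

\begin{dfn}
A \emph{probe} consists of the following data.
\begin{enumerate}
\item A scale $r\le r_0$, and a ball $B\subset M$ with center $o$ and radius $2c_2r$.
\item A \emph{threshold} $E>0$, and a smooth function $\psi:[0,1]\to[0,1]$ equal to $1$ near $0$ and to $0$ near $1$.
\item A real linear map $Y:\C^d\to C^\infty_0(B,\operatorname{End}TM)$, and a top degree form $\theta$ of integral one, compactly supported in the open unit ball of $\C^d$.
\end{enumerate}
Its \emph{size} is $\sup_{|\eta|\le1}\|Y(\eta)\|_{C^4}$. A point $p$ of a curve $u$ is \emph{good} for the probe if $u$ is $r$-flat at $p$ and
\begin{equation}\label{good}
\operatorname{dist}(o,u(p))\le c_2r,\qquad\int_\Sigma\psi(|\pi_p|)\,u^*\omega\ge E .
\end{equation}
A \emph{sheet} of the probe is a connected component of $u^{-1}(B)$ containing a good point.
\end{dfn}

By Lemma \ref{sheetlemma}, a sheet is the convex set described there, for any of its good points. The sheets of one probe are disjoint. A curve of area less than $E$ has none.

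Fix a smooth function $\rho:\R\to[0,1]$ which is positive exactly on $(0,\infty)$. Put
\begin{multline*}
F(p)=\rho\big((2r)^{-2}-R_p^{-2}\big)\ \rho\Big(13r^2-\int_\Sigma\phi(|z_p|/r)u^*\omega\Big)\\
\times\rho\big(c_2^2r^2-\operatorname{dist}(o,u(p))^2\big)\ \rho\Big(\int_\Sigma\psi(|\pi_p|)u^*\omega-E\Big),
\end{multline*}
with $F(p)=0$ where $z_p$ is undefined. The \emph{weight} of a component $S$ of $u^{-1}(B)$ is
$$
\chi(S)=\int_SF\,u^*\omega\in[0,1].
$$
It vanishes unless $S$ is a sheet. We call $S$ \emph{active} if $\chi(S)>0$. This happens exactly when the four inequalities \eqref{flat}, \eqref{good} are strict at some point of $S$.

\begin{lmm}\label{local}
Sheets and weights do not depend on the marked points. The sheets of a curve are the sheets of its extended components, and they have the same weights.
\end{lmm}

\begin{proof}
The number $R_p$, and the functions $|z_p|$ and $|\pi_p|$ on the extended component of $p$, are determined by that component without its marked points. If $R_p\ge2r$, both $\phi(|z_p|/r)$ and $\psi(|\pi_p|)$ vanish on all other extended components.
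\end{proof}

\section{Sheetwise perturbation}\label{pert}

A \emph{system} is a countable family of probes whose sizes have sum less than one, with finitely many thresholds below each bound. Fix a system. A sheet is always labeled by its probe, whose data we write as $Y_S,\theta_S$, and so on.

\begin{dfn}
A \emph{perturbed disc} is a curve $u$, together with a vector $\eta_S\in\C^{d_S}$ for each sheet $S$, such that $|\eta_S|\le\chi(S)$ and, at each $z\in\Sigma$,
\begin{equation}\label{equation}
du\circ j=J\Big[\sum_{S\ni z}Y_S(\eta_S)\Big]\circ du .
\end{equation}
We write $\M_{k+1}(\beta)$ for the set of isomorphism classes of perturbed discs of class $\beta$.
\end{dfn}

At most one sheet of each probe contains $z$, and $Y_S(\eta_S)$ vanishes near $u(\partial S)$. So, locally on $\Sigma$, \eqref{equation} is the Cauchy--Riemann equation for a fixed member of $\mathcal J$.

Let $S$ be a sheet of $u$, and let $u'$ be Gromov close to $u$. The estimates of Lemma \ref{sheetlemma}(2) persist, so $S$ has a \emph{continuation} $S'$, which is a component of $u'^{-1}(B)$. If $S'$ is not a sheet we put $\eta_{S'}=0$. Convergence in $\M_{k+1}(\beta)$ means Gromov convergence of the maps together with $\eta_{S'}\to\eta_S$ for each sheet $S$ of the limit.

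To apply Theorem \ref{analysis} we use a graph construction. Let $Q=\C P^1\times\overline{\C P^1}$, with Lagrangian diagonal $\Delta$. A holomorphic map $z:\widehat\Sigma\to\C P^1$ of degree one is the same as a holomorphic disc $\zeta(p)=(z(p),z(\bar p))$ of minimal positive area in $(Q,\Delta)$. Its linearization is surjective, since $H^1(\widehat\Sigma,z^*T\C P^1)=0$.

Choose good points $p_1,\dots,p_N$ in the sheets $S_1,\dots,S_N$ of $u$, and let $\zeta_j$ correspond to $z_j=z_{p_j}$. By Lemma \ref{sheetlemma}(2), equation \eqref{equation} says that the \emph{lift}
$$
U=(u,\zeta_1,\dots,\zeta_N):(\Sigma,\partial\Sigma)\to(M\times Q^N,L\times\Delta^N)
$$
is holomorphic for the tame almost complex structure
\begin{equation}\label{graph}
J_\eta=J\Big[\sum_j\phi\big(|z_j|/c_1r_j\big)\,Y_j(\eta_j)\Big]\oplus i .
\end{equation}
Here $z_j$ is read as the first coordinate of the $j$-th copy of $Q$. Near $U$, the equation for $u$ does not change when the $\zeta_j$ move, because $u$ maps the region where $\phi$ varies outside $\overline B_j$.

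\begin{lmm}\label{compact}
The space $\M_{k+1}(\beta)$ is compact. If $(u_i,\eta_i)\to(u,\eta)$, then for large $i$ every sheet of $u_i$ is the continuation of a sheet of $u$.
\end{lmm}

\begin{proof}
Take any sequence $(u_i,\eta_i)$. Only finitely many probes have sheets in the class $\beta$, and the sheets of one probe are disjoint with area bounded below. So we may assume that $u_i$ has sheets $S_{i,1},\dots,S_{i,N}$, that the probe of $S_{i,j}$ is independent of $i$, and that $\eta_{i,j}\to\eta_j$. By Theorem \ref{analysis}(1), a subsequence of the lifts converges to a stable $J_\eta$-holomorphic disc $(u,\zeta_1,\dots,\zeta_N)$. Let $z_j$ correspond to $\zeta_j$.

By Lemma \ref{sheetlemma}(1), we may assume that $u_i\circ z_{i,j}^{-1}$ converges in $C^1$ on $\{|z|\le r_j/2\}$. The limit is immersed at $0$. Hence the one component of $\widehat\Sigma$ on which $z_j$ is non-constant meets the interior of $\Sigma$, and $u$ is non-constant on it. So the whole lift is constant on any component where $u$ is constant, and $u$ is stable. By $C^1$ convergence there is no bubble over $\{|z_j|<r_j/2\}$. Therefore $z_j=z_{p_j}$ for $p_j=z_j^{-1}(0)$.

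Two properties of the $u_i$ pass to the limit. The annulus $\{c_1r_j\le|z_j|\le2c_1r_j\}$ is mapped outside $B_j$, and the open sets $S_j=u^{-1}(B_j)\cap\{|z_j|<c_1r_j\}$ belonging to one probe are disjoint. Thus $u$ solves \eqref{equation} for these sets, and is a curve.

The maps $z_p$ and $\pi_p$ are rescaled cross-ratios, so the quantities in \eqref{flat} and \eqref{good} are continuous under Gromov convergence. Hence the $S_j$ are sheets and $\chi(S_{i,j})\to\chi(S_j)$. Putting $\eta_S=0$ on any other sheet of $u$, we obtain a limit in $\M_{k+1}(\beta)$. The same argument, applied to subsequences of a convergent sequence, proves the second assertion.
\end{proof}

Let $D$ be the linearization of \eqref{equation} in $u$, with the domain and $\eta$ fixed. It acts on $W^{1,4}$ sections of $u^*TM$ which are continuous at the nodes and tangent to $L$ on the boundary. By the local form of \eqref{equation}, it is a real Cauchy--Riemann operator. Let $P_S$ be the derivative of the equation in $\eta_S$.

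\begin{lmm}\label{chart}
Let $x=(u,\eta)$ have set of sheets $I$, and suppose that $D+\sum_{S\in I}P_S$ is surjective. Then Theorem \ref{analysis}(2) holds for equation \eqref{equation}, summed over the continuations of the sheets in $I$, with the $\eta_S$ as free parameters. On the resulting chart $\T$, the weight $\chi_S$ of the continuation of $S$ is smooth, and $d\chi_S=0$ wherever $\chi_S=0$. A neighborhood of $x$ in $\M_{k+1}(\beta)$ is
$$
\{y\in\T:|\eta_S(y)|\le\chi_S(y)\text{ for all }S\in I\}/\Gamma_x,\qquad\Gamma_x=\operatorname{Aut}(x).
$$
\end{lmm}

\begin{proof}
Apply Theorem \ref{analysis}(2) to the lift, and normalize each $z_j$ by its values at three added marked points. By Remark \ref{aux}, the smooth structure is determined by the domain, $\eta$ and $u$ alone. It is therefore independent of the lift, and it is $\Gamma_x$-invariant for an invariant choice of added points and transversals. The last assertion follows from Lemma \ref{compact}.

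The continuation of $S$ lies in a fixed disc, away from the nodes, on which the maps are immersions. For $p$ in this disc, $z_p$ and $\pi_p$ depend smoothly on $p$ and on the point of $\T$, by Remark \ref{aux}. So does $R_p^{-2}$. The first factor of $F$ vanishes where $R_p<2r$. It therefore suffices to prove the following statement. On a chart of lifts which include a degree one map $z$ as a free factor,
$$
\int_\Sigma\varphi(z)\,u^*\omega
$$
is smooth whenever $\varphi\in C^\infty_0(\C)$ vanishes near $z(\partial\Sigma)$. The assertion on $d\chi_S$ then follows, since $\rho$ vanishes to infinite order at its zeros.

The part of the integral away from the nodes is smooth by Theorem \ref{analysis}(2). Boundary necks contribute nothing, nor do necks on which $z$ is near $\infty$. Let $\mathcal N$ be any other neck, so small that $u(\mathcal N)$ lies in a ball where $\omega=d\nu$. Stokes' formula gives
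$$
\int_{\mathcal N}\varphi(z)u^*\omega=\int_{\partial\mathcal N}\varphi(z)u^*\nu-2\operatorname{Re}\int_{\mathcal N}dz\wedge U^*\sigma,\qquad\sigma=\frac{\partial\varphi}{\partial z}\,\nu .
$$
Extend $\sigma$ to a complex one-form on the target $X$ of the lift $U$. Let $g:\Sigma\to\C$ be the solution of $\bar\partial g=(U^*\sigma)^{0,1}$ which is real on $\partial\Sigma$ and vanishes at $s_0$. The pair $(U,g)$ is holomorphic for the almost complex structure
$$
(\xi,w)\mapsto\big(J_\eta\xi,\ iw+\sigma(J_\eta\xi)-i\sigma(\xi)\big)
$$
on $X\times\C$, which is tame if the area form of $\C$ is scaled down. By Remark \ref{aux}, $g|_{\partial\mathcal N}$ depends smoothly on $U$. Since $dz$ has type $(1,0)$,
$$
\int_{\mathcal N}dz\wedge U^*\sigma=\int_{\mathcal N}dz\wedge dg=-\int_{\partial\mathcal N}g\,dz ,
$$
and this is smooth.
\end{proof}

\section{Transversality at all energies}\label{trans}

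\begin{dfn}\label{regular}
A perturbed disc is \emph{regular} if $D+\sum_{S\text{ active}}P_S$ is surjective when $D$ is restricted to the sections vanishing at $s_0$. A system is \emph{regular} if all its perturbed discs are.
\end{dfn}

We make two observations. First, regularity means that Lemma \ref{chart} applies and that the map
\begin{equation}\label{subm}
\big(ev_0,\ (\eta_S)_{S\text{ not active}}\big)
\end{equation}
is submersive on the fiber of $\T^+\to\Def$. Since active sheets stay active, regularity is an open condition.

Second, regularity can be checked piece by piece. Cut $\Sigma$ at some of its nodes. Call the \emph{root} of a piece its special point nearest to $s_0$. Suppose that on each piece the operator, using the active sheets on that piece, is surjective on sections vanishing at the root. Then we can solve the linear equation on $\Sigma$ outwards from $s_0$, matching values at the nodes, so the disc is regular. Constant discs and spheres always satisfy the hypothesis. By Lemma \ref{local}, a non-constant extended component with its root is itself an element of some $\M_1(\beta')$. So it is enough to check regularity for $k=0$.

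\begin{prp}\label{exist}
Every system, in particular the empty one, can be enlarged to a regular system.
\end{prp}

\begin{proof}
Let $0=E_0<E_1<\cdots$ be the energies occurring in $G$. Suppose that all perturbed discs of energy at most $E_{m-1}$ are regular. This holds for $m=1$. We shall add finitely many probes, of threshold $E=(E_{m-1}+E_m)/2$ and of arbitrarily small total size, so that those of energy $E_m$ become regular too. Such probes have no sheets at lower energies, so iteration proves the proposition.

Let $K$ be the set of non-regular perturbed discs of energy $E_m$ with one marked point. It is compact. By the second observation, each $(u,\eta)\in K$ consists of a single extended component.

On a non-constant irreducible component of $u$, choose an interior point $p$, not a node, with $du(p)\ne0$. Choose $r$ so small that \eqref{flat} is strict, and center $B$ at $u(p)$. Since $|\pi_p|<1$ off $\partial\Sigma$ and $E_m>E$, we can choose $\psi$ so that \eqref{good} is strict. Then $p$ lies in an active sheet $S$.

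Restrict $D$ to the sections on this component which vanish at its root. Its cokernel is finite dimensional. A nonzero element annihilating its image solves the adjoint equation away from the root, so by unique continuation it does not vanish identically on $S$. Now $u$ embeds $S$, and $Y\mapsto J[Y]$ is a submersion. So varying $Y$ in $C^\infty_0(B,\operatorname{End}TM)$ produces every $(0,1)$-form compactly supported in $S$. We can therefore choose a finite dimensional family $Y$ for which $P_S$ covers the cokernel. With any $\theta$, this defines a probe.

Do this for each non-constant irreducible component. By the second observation, $(u,\eta)$ with zero parameters on the new sheets is regular for the enlarged system. By openness and the compactness of $K$, finitely many new probes achieve this for all elements of $K$. Their sizes may be taken as small as we like. Thus every perturbed disc of energy $E_m$ whose new parameters vanish is regular.

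By Lemma \ref{compact} and openness, there is $\kappa>0$ such that regularity holds whenever the new parameters have norm at most $\kappa$. Multiply the new maps $Y$ by $\kappa$.
\end{proof}

Now let two choices of $J$, metric, $\epsilon$ and regular system be given, at $t=0$ and $t=1$. Join the first three data by a path which is constant on $[0,\frac13]$ and on $[\frac23,1]$, and choose $G$ for the whole path. A probe over $[0,1]$ carries in addition a smooth function $\kappa:[0,1]\to[0,1]$. It is used only for $t\in\operatorname{supp}\kappa$, and its weights are $\kappa(t)\chi(S)$. We require the total size of the probes in use at $t$ to stay below a constant less than one.

Give the probes of the first system a function $\kappa$ equal to $1$ near $0$ and supported in $[0,\frac13)$, and treat the second system symmetrically. Section \ref{pert} applies with $t$ as one more parameter. We define regularity at fixed $t$.

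\begin{prp}\label{path}
This system over $[0,1]$ can be enlarged to a regular one without changing it at $t=0,1$.
\end{prp}

\begin{proof}
Repeat the proof of Proposition \ref{exist}, using for the new probes the constants of Lemma \ref{sheetlemma} for the whole path. At each step the compact set $K$ avoids $t=0,1$. So the new functions $\kappa$ can be supported in $(0,1)$.
\end{proof}

\section{Cyclic filtered $A_\infty$ structure on the de Rham complex}\label{derham}

Fix a regular system over $P$, a point or the interval. In the second case $ev_j$ includes the coordinate $t$.

\begin{thm}\label{chain}
Formula \eqref{operations}, with the push-forward defined below, gives a cyclic unital structure over $\mathcal R$ on $\Omega(P\times L)$. For $P=[0,1]$ it restricts to the structures of the two given systems at $t=0,1$. If $P$ is a point and $b$ is a closed one-form, then
\begin{equation}\label{divisor}
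\sum_{j=0}^k\m_{k+1,\beta}(a_1,\dots,a_j,b,a_{j+1},\dots,a_k)=b(\partial\beta)\,\m_{k,\beta}(a_1,\dots,a_k).
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: the manifolds over which we integrate.} Let $x\in\M_{k+1}(\beta)$ have set of sheets $I$ and chart $\T$. Let $W$ be the product of the open unit balls in $\C^{d_S}$, $S\in I$. Put $\theta=\bigwedge_{S\in I}\theta_S$ and
$$
V_x=\{(y,w)\in\T\times W:\ \eta_S(y)=\chi_S(y)\,w_S\ \text{ for all }S\in I\}.
$$
Each such $y$ is a perturbed disc, hence regular. If $\chi_S(y)>0$, the $S$-th linearized equation can be solved for $\dot w_S$. If $\chi_S(y)=0$, it reads $\dot\eta_S=0$, because $d\chi_S=0$. So \eqref{subm} shows that $V_x$ is cut out transversally, and that $ev_0$ together with the gluing parameters is a submersion on it. The projection $V_x\to\T$ is proper on the support of $\theta$.

The operator $D$ is homotopic, through real Cauchy--Riemann operators, to one for $J$. So the relative spin structure orients $\det D$. Together with the complex orientations of the $\C^{d_S}$, this orients $V_x$. The parameter spaces have even dimension, so they do not affect any of the signs in Section \ref{review}.

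\emph{Step 2: push-forward.} Cover $\M_{k+1}(\beta)$ by finitely many charts. Invariant bump functions on the charts $\T$ give a partition of unity $\{\gamma_x\}$. For $\sigma=ev_1^*a_1\wedge\dots\wedge ev_k^*a_k$ define
\begin{equation}\label{push}
(ev_0)_*\sigma=\sum_x\frac1{|\Gamma_x|}\,(ev_0|_{V_x})_*(\gamma_x\,\sigma\wedge\theta).
\end{equation}
To compare charts, let $x'$ lie in the chart of $x$, and let $I'\subset I$ index its sheets. By Lemma \ref{compact}, the weights $\chi_S$ with $S\notin I'$ vanish near $x'$. The chart of $x'$ is the submanifold of the chart of $x$ on which the corresponding $\eta_S$ vanish. Thus, over a neighborhood of $x'$, the manifold $V_x$ is the product of $V_{x'}$ with the unit balls indexed by $I\setminus I'$.

It follows that each $\gamma_x$ is smooth on every $V_{x'}$, so \eqref{push} is a smooth form. The extra factors $\theta_S$ integrate to one. So, by Fubini's theorem, \eqref{push} is independent of the charts and of the partition of unity.

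\emph{Step 3: the equations \eqref{structure}.} We check (a)--(c) of Section \ref{review}. Stokes' formula holds because $d\theta=0$ and $\sum d\gamma_x=0$, and the projection formula holds chart by chart.

Apart from the faces over $\partial P$, a boundary face of $V_x$ consists of curves split at a boundary node. By Lemma \ref{local}, the sheets of such a curve are divided between the two pieces and keep their weights. Equation \eqref{equation} on one piece involves only the sheets of that piece. So the face is the fiber product of the manifolds $V$ of the two pieces, and $\theta$ is the product of their forms. This gives (b). Using a product partition of unity on the face, it also gives the composition formula.

Relabeling the marked points changes neither $V_x$ nor $\theta$, and it acts on the orientation by the cyclic permutation of $k+1$ circle factors. This is (c).

\emph{Step 4: the unit and \eqref{divisor}.} Constant maps have no sheets, so the energy zero operations are those of Section \ref{review}. Both assertions hold for them, since $db=0$ and $\m_{2,0}(b,a)+\m_{2,0}(a,b)=0$.

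Let $\beta\ne0$, and pair with a test form $a_0$. We must integrate $ev_0^*a_0\wedge\dots\wedge ev_k^*a_k\wedge\theta$. Nodal curves have measure zero in $V_x$, because the gluing parameters are submersive, so we may discard them. On the remaining curves, moving $s_j$ with $u$ and $w$ fixed is a nonzero vector field tangent to $V_x$, by Lemma \ref{local}. If $a_j=1$, contraction with this vector field annihilates the integrand. Its top degree part therefore vanishes, which proves unitality.

For \eqref{divisor}, the smooth parts of the $k+1$ moduli spaces on the left fiber over the smooth part of $\M_{k+1}(\beta)$. The fibers are the $k+1$ arcs of the boundary circle, and $\theta$ is pulled back from the base. Compare $b$ in the slot after $a_j$ with $b$ in the last slot. The sign in \eqref{operations} changes by $\sum_{l>j}(|a_l|+1)$, the order of the forms contributes $\sum_{l>j}|a_l|$, and the orientation contributes $k-j$. The total is even. So the fiber integrals add up to the integral of $b$ around the boundary. This is $b(\partial\beta)$, up to a universal sign which we absorb into the orientation of $\partial\beta$.
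\end{proof}

\section{Canonical model and its invariance}\label{canonical}

In this section we prove Theorem \ref{main1}. Let $\m$ be the structure of Theorem \ref{chain}, and put $\mathcal H=\mathcal R\otimes H(L;\R)[1]$. Choose a Riemannian metric on $L$, depending smoothly on $t\in P$. Hodge theory gives $\mathcal R$-linear maps $i:\mathcal H\to A$, $\Pi:A\to\mathcal H$ and $h:A\to A$ with
$$
\Pi i=1,\quad 1-i\Pi=d_Lh+hd_L,\quad h^2=0,\quad hi=0,\quad\Pi h=0,\quad\Pi d_L=0 .
$$
They are smooth in $t$, since the space of harmonic forms has constant dimension. The image of $h$ consists of coexact forms, so it pairs to zero with the images of $h$ and $i$.

Put $\m'=\m-d_L\pr$, and define $f:B\mathcal H\to A$ and $\n:B\mathcal H\to\mathcal H$ by
\begin{equation}\label{transfer}
f=i\pr-h\,\m'\hat f,\qquad\n=\Pi\,\m'\hat f,\qquad f_{0,0}=0 .
\end{equation}
Order components by energy, then by the number of inputs, then by degree in $dt$. We have $\m'_{0,0}=0$ and $\m'_{1,0}=dt\,\partial_t$. So, on words independent of $t$, each component of $\m'\hat f$ is a finite sum involving only earlier components of $f$. This determines $f$ on such words, and we extend it $\mathcal R$-linearly. Since $hf=0$ and $\Pi f=\pr$, the equations \eqref{transfer} then hold on all words, and $\n_{1,0}$ obeys the Leibniz rule.

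\begin{prp}\label{model}
The operations $\n$ form a cyclic unital structure over $\mathcal R$ on $\mathcal H$. Moreover $\hat\m\hat f=\hat f\hat\n$ and $q\hat f=q$.
\end{prp}

\begin{proof}
Let $\hat\varepsilon=\hat\m\hat f-\hat f\hat\n$. This is the coderivation along $\hat f$ determined by $\varepsilon=\m\hat f-f\hat\n$. From \eqref{transfer} we have $\Pi\varepsilon=0$. Also $hd_Lf=f-i\pr=-h\m'\hat f$, so $h\varepsilon=0$. Hence $\varepsilon=hd_L\varepsilon$.

Apply $h\pr$ to the identity $\hat\m\hat\varepsilon+\hat\varepsilon\hat\n=-\hat f\hat\n^2$. Since $h\varepsilon=0$ and $hf=0$, we get $h\m\hat\varepsilon=0$, that is, $\varepsilon=-h\m'\hat\varepsilon$. The right hand side involves only earlier components of $\varepsilon$, so $\varepsilon=0$. Applying $\Pi\pr$ to the same identity now gives $\pr\hat\n^2=0$, which is the $A_\infty$ relation.

The map $f-i\pr$ takes values in the image of $h$, so $q\hat f=q$. Therefore
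$$
q\hat\n=q\hat f\hat\n=q\hat\m\hat f=dq\hat f=dq .
$$

For the unit, $f_{1,0}(1)=1$. We show by induction that every other component of $f$ vanishes on words containing $1$. By the inductive hypothesis and the unitality of $\m$, the only terms of $\m'\hat f$ on such a word are $\m_{2,0}(1,f(w))=f(w)$ and $\m_{2,0}(f(w),1)=\pm f(w)$, where $w$ is the rest of the word. These are killed by $h$, which completes the induction. Applying $\Pi$ to them instead gives the unit identities for $\n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Existence follows from Proposition \ref{exist}, Theorem \ref{chain} and Proposition \ref{model}, with $P$ a point.

Given two sets of choices, join them by Proposition \ref{path} and by a path of metrics on $L$. Proposition \ref{model} gives a structure over $\Omega([0,1])$, which we write as
$$
\hat\n=dt\,\partial_t+N_t+dt\,C_t .
$$
Here $N_t$ and $C_t$ are coderivations of $B(H(L;\R)[1])$. Setting $dt=0$ in \eqref{transfer} shows that $N_0$ and $N_1$ are the two structures to be compared. The equations \eqref{structure} give
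$$
\partial_tN_t=N_tC_t-C_tN_t,\qquad qC_t=0,
$$
and unitality says that $\pr C_t$ vanishes on words containing $1$.

At energy zero, $\pr C_t$ has no component without inputs. Its component with one input is $\Pi\,\partial_ti$, which vanishes because harmonic representatives of a fixed class differ by exact forms. So every term of $C_t$ raises energy or shortens words. The equation
$$
\partial_t\Phi_t=-C_t\Phi_t,\qquad\Phi_0=1
$$
is therefore solved by iterated integrals, with finitely many terms for each word and each energy. Since $C_t$ is a coderivation, $\Phi_t$ is a coalgebra automorphism.

The difference $N_t\Phi_t-\Phi_tN_0$ solves the same linear equation with initial value zero, so $N_1\Phi_1=\Phi_1N_0$. From $qC_t=0$ we get $q\Phi_1=q$. Finally, $C_t$ preserves the span of the words containing $1$, and $\pr C_t$ vanishes on that span. So $\pr\Phi_1=\pr$ there. Thus $\Phi_1$ is a unital cyclic isomorphism.
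\end{proof}

\section{Adic convergence}\label{adic}

In this section we prove Theorem \ref{main2}. Now $P$ is a point, and the operations in that theorem are the $\n_{k,\beta}$.

We first claim that \eqref{divisor} holds for $\n$ when $b\in H^1(L;\R)$. It also holds for $f$, except for the term $f_{1,0}(b)=i(b)$. To see this by induction, insert $b$ in all positions in
$$
\sum\m'_{l,\beta_0}\big(f_{k_1,\beta_1}(\cdots),\dots,f_{k_l,\beta_l}(\cdots)\big).
$$
The insertions where $b$ forms a block $f_{1,0}(b)$ by itself multiply a term by $b(\partial\beta_0)$, by \eqref{divisor}. The other insertions, into the $j$-th block, multiply it by $b(\partial\beta_j)$, by induction. These factors add up to $b(\partial\beta)$. Applying $-h$ and $\Pi$ proves the claim.

At energy zero, \eqref{divisor} holds with right hand side zero for closed forms $b$ of any odd degree. So the same induction shows that inserting $\mathbf x$ does not change the energy zero operations.

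Write $\mathbf x=b+\mathbf x_+$ with $b=\sum_{i\le b_1}x_i\mathbf e_i$. Iterating the claim, we find that the sum over all ways of inserting $l$ copies of $b$ multiplies $\n_{k,\beta}$ by $b(\partial\beta)^l/l!$. Hence the part of \eqref{deform} of class $\beta$ is
\begin{equation}\label{term}
T^{\omega(\beta)}e^{\mu(\beta)/2}\prod_{i\le b_1}y_i^{\mathbf e_i(\partial\beta)}
\sum_{m_0,\dots,m_k}\n_{k+m,\beta}(\mathbf x_+^{\otimes m_0},a_1,\dots,a_k,\mathbf x_+^{\otimes m_k}),
\end{equation}
where $m=m_0+\dots+m_k$.

Let $\beta\ne0$. By unitality we may assume that each $a_j$ has positive degree. The classes in $\mathbf x_+$ have degree at least three, so the output has degree at least $2-\mu(\beta)+2m$. A nonzero term therefore has $2m\le n+\mu(\beta)$. Thus the sum in \eqref{term} is finite. Each exponential series converges coefficientwise, and only finitely many $\beta$ contribute to a given power of $T$. This proves (1) and (2).

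By \eqref{cone} and $\omega(\beta)\ge E_1$, there is a constant $C$, independent of $k$ and $\beta\neq0$, such that
$$
m+\sum_{i\le b_1}|\mathbf e_i(\partial\beta)|\le C\omega(\beta)
$$
for all nonzero terms. Put $\delta=1/2C$. On the domain in (3), the expression \eqref{term} has valuation at least $\omega(\beta)/2$. So the sum over $\beta$ converges $T$-adically and defines filtered operations over $\Lambda_{0,nov}$. This proves (3).

The factor $\prod y_i^{\mathbf e_i(\partial\beta)}$ is multiplicative in $\beta$, and $\mathbf x_+$ has shifted degree zero. So the $A_\infty$, cyclic and unit identities for $\m^{\mathbf x}$ follow, for each $\beta$, by summing finitely many of those for $\n$. The algebra is strict precisely where $\m_0^{\mathbf x}=0$. This proves (4), and completes the proof of Theorem \ref{main2}. \qed

\end{document}
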